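\documentclass[a4paper,11pt]{article}

\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\rsa}{\rightsquigarrow}
\newcommand{\Rot}{\textnormal{\textsc{Rot-Transformability}}}

\title{On Transforming Programmable Matter by Rotations:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider \emph{programmable matter} made of nodes on the square grid, whose only movement is to \emph{rotate} around a neighbor. Michail, Skretas, and Spirakis proved that two distinct connected shapes can be transformed to each other exactly when they have equally many nodes of each chessboard color and each of them admits at least one rotation. This places the transformability problem in $\mathbf{P}$. We give a self-contained proof of about one page. A rotation takes place in a $2\times 2$ window with one node on each diagonal. Such a window can pass this property to any adjacent window, whatever that window contains, and this is enough to exchange the contents of two cells of the same color while restoring all others. The proof never examines the geometry of the shapes, and so it also covers disconnected ones.
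\end{abstract}

\section{Introduction}
\label{sec:intro}

\emph{Programmable matter} is a material whose small components rearrange themselves under the control of an algorithm. Experimental steps towards it range from folded DNA \cite{Ro06} to swarms of a thousand robots \cite{RCN14}. Since a small component can carry only a simple mechanism, a basic task for theory is to determine which changes of shape a given mechanism allows.

Michail, Skretas, and Spirakis \cite{MSS} studied this question for nodes on the square grid that can only rotate by $90^\circ$ around a neighbor. Their main result is that the problem \Rot, in which the material may disconnect on the way to its target, is in $\mathbf{P}$. They show that there are just two obstacles to transforming one connected shape to another. A node never changes its color in the chessboard coloring of the grid, and a shape may be \emph{blocked}, with no rotation available at all. In this paper, we give a simpler proof of their theorem.

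\subsection{Our Approach}

The proof in \cite[Section 3]{MSS} builds a vehicle and uses it to take the shape apart. First, a case analysis steers an available move from the interior to the perimeter, where a pair of nodes is detached. This pair extracts a second pair, and the resulting line of four nodes serves to carry single nodes. The material is then reassembled as a canonical \emph{line-with-leaves}, whose existence follows from a bound on the color counts of connected shapes. Nodes that cannot be placed yet wait in a repository, and a last phase takes care of the vehicle itself.

We keep track of the \emph{place} where a rotation is available, and pay no attention to which nodes are there. This place is a $2\times 2$ window with exactly one node on each diagonal, which we call \emph{active}. The two diagonals can be adjusted independently, and so an active window can activate any window next to it (Lemma~\ref{lem:route}). The same step works in empty space, inside the shape, and across its boundary. An active window can also enable a rotation in a window that it touches only at a corner. By going to such a corner, performing the rotation, and undoing the journey, we move one node and disturb nothing else (Lemma~\ref{lem:exchange}). The differences between two shapes can then be corrected one at a time (Theorem~\ref{the:characterization}). No perimeter, extraction, vehicle, or canonical shape is needed, and neither is the assumption that the shapes are connected.

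Section~\ref{subsec:related} credits the earlier ideas that we use. Section~\ref{sec:prel} defines the model and the problem, Section~\ref{sec:rotation} contains the whole proof, and Section~\ref{sec:conclusions} closes with two questions.

\subsection{Further Related Work}
\label{subsec:related}

\noindent\textbf{Reconfigurable Robotics.} The characterization for connected shapes, the color invariant, and the use of reversibility are all due to \cite{MSS}. That paper also observes that two adjacent nodes can travel through empty space and that two adjacent empty cells can travel through occupied space. Lemma~\ref{lem:route} is a common generalization of these two observations. Later work on the model requires the shape to stay connected and supplies a \emph{seed} of extra nodes. It treats special families of shapes \cite{CMP21,CM22} and, eventually, all color-consistent connected shapes \cite{CMS24}; see \cite{AAD21} for a related pivoting model. Because of the extra nodes, those results do not by themselves decide the problem considered here. We know of no earlier proof of the characterization other than that of \cite{MSS}.

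\medskip
\noindent\textbf{Lattice Gases and Puzzles.} Bringing a small mobile pattern to two sites, exchanging them, and retracing the path is a standard argument for noncooperative kinetically constrained lattice gases. There the pattern is a set of vacancies called a \emph{mobile cluster}; see Bertini and Toninelli \cite{BT04} and Shapira \cite{Sh23}. In permutation puzzles, the same device is known as conjugation by setup moves. Lemma~\ref{lem:exchange} follows this scheme. Our contribution is to notice that, under rotations, \emph{every} window in which a move is available already behaves as a mobile cluster. We use no theorem from any of the cited works.

\section{Preliminaries}
\label{sec:prel}

A \emph{cell} is a point $(x,y)\in\mathbb{Z}^2$, in column $x$ and row $y$.\footnote{Cells have nonnegative coordinates in \cite{MSS}, but the constructions there assume free space around the shapes, so we use the whole grid. Remark~\ref{rem:walls} shows that the result also holds if the axes are treated as walls.} Two cells are \emph{neighbors} if they are at distance $1$. A \emph{shape} is a finite set of cells, each occupied by one \emph{node}; all other cells are \emph{empty}, and nodes are indistinguishable. A shape is \emph{connected} if the neighbor relation makes it a connected graph. A cell, and any node on it, is \emph{black} if $x+y$ is even and \emph{red} otherwise. Two shapes are \emph{color-consistent} if they have equally many black nodes and equally many red nodes.

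A \emph{window} is a block of cells $W(x,y)=\{x,x+1\}\times\{y,y+1\}$. It consists of a black \emph{diagonal} and a red \emph{diagonal}, of two cells each. A node $u$ can \emph{rotate} by $90^\circ$ around a neighboring node $v$ when the cell it passes through and the cell it arrives at are both empty. These two cells form a window together with the cells of $u$ and $v$, and $u$ moves to the opposite corner of that window. We say that the rotation takes place \emph{in} this window.

We write $A\rsa B$, and say that $A$ \emph{transforms} to $B$, if a sequence of zero or more rotations turns $A$ into $B$. The intermediate shapes may be disconnected. A shape is \emph{blocked} if it admits no rotation.

\subsection{Problem Definition}

\noindent\Rot\textbf{.} The input consists of two shapes $A$ and $B$ of $n$ nodes each, given as lists of cells, and the question is whether $A\rsa B$. We also treat the version in which it suffices to reach a translated and rotated copy of $B$.

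\section{Rotation}
\label{sec:rotation}

Call a window \emph{active} if each of its diagonals holds exactly one node. Within a window, two cells are neighbors precisely when they lie on different diagonals. The definition of a rotation can therefore be restated as follows.

\begin{observation}
\label{obs:window}
A rotation consists of choosing an active window and moving either one of its two nodes to the other end of its diagonal. The window remains active.
\end{observation}

In particular, rotations preserve colors, every rotation can be undone in the same window, and a shape is blocked iff it has no active window.

We first show that activity can be passed from any window to any other.

\begin{definition}
The \emph{route} from a window $W$ to a window $W'$ is the sequence of windows obtained by shifting $W$ one cell at a time towards $W'$, first vertically and then horizontally.
\end{definition}

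\begin{lemma}
\label{lem:route}
If $W$ is active, then any window $W'$ can be made active by rotations in the windows that precede it on the route from $W$ to $W'$.
\end{lemma}

\begin{proof}
By induction along the route, we may assume that $W'$ is $W$ shifted by one cell. The two windows then share one black cell and one red cell. If the black diagonal of $W'$ holds zero or two nodes, rotate the black node of $W$ within $W$. This changes the occupancy of the shared black cell and of no other cell of $W'$, so that diagonal now holds exactly one node. Since $W$ is still active, we can do the same for red. (Figure~\ref{fig:lemmas}(a) shows an example.)
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.55]
  % (a)
  \foreach \s in {0,4.5,9}{
    \begin{scope}[shift={(\s,0)}]
      \draw[gray] (0,0) grid (3,2);
    \end{scope}
  }
  \draw[very thick] (0,0) rectangle (2,2);
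  \draw[very thick] (4.5,0) rectangle (6.5,2);
  \draw[very thick] (10,0) rectangle (12,2);
  \foreach \a/\b in {1.5/1.5,2.5/0.5,5/0.5,7/0.5,9.5/0.5,11.5/0.5}
    \fill (\a,\b) circle (0.3);
  \foreach \a/\b in {0.5/1.5,5/1.5,10.5/0.5}
    \filldraw[fill=red!55] (\a,\b) circle (0.3);
  \draw[->] (3.3,1) -- (4.2,1);
  \draw[->] (7.8,1) -- (8.7,1);
  \node at (1,2.55) {$W$};
  \node at (5.5,2.55) {$W$};
  \node at (11,2.55) {$W'$};
  \node at (6,-2.5) {(a)};
  % (b)
  \begin{scope}[shift={(15.5,0)}]
    \fill[gray!25] (1,-1) rectangle (7,1);
    \fill[gray!25] (5,1) rectangle (7,4);
    \draw[gray] (0,-1) grid (7,4);
    \draw[very thick] (0,0) rectangle (2,2);
    \draw[very thick] (1,-1) rectangle (3,1);
    \draw[very thick] (5,2) rectangle (7,4);
    \node at (0.5,0.5) {$p$};
    \node at (1.5,1.5) {$q$};
    \node at (1.5,0.5) {$c$};
    \node at (-0.6,1) {$U$};
    \node at (2,-1.55) {$V$};
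    \node at (7.7,3) {$W$};
    \node at (3.5,-2.5) {(b)};
  \end{scope}
\end{tikzpicture}
\caption{(a) Two rotations in $W$ make $W'$ active. (b) The route from $W$ to $V$ (shaded) reaches the corner $c$ of $U$ without meeting $p$ or $q$.}
\label{fig:lemmas}
\end{figure}

Following a route displaces nodes along it, but retracing the route puts them back. This lets us change two cells and nothing else. Write $S^{pq}$ for the shape obtained from a shape $S$ by exchanging the contents of cells $p$ and $q$.

\begin{lemma}
\label{lem:exchange}
Let $W$ be an active window of $S$, and let $H$ be the half-plane formed by the columns strictly to the left of $W$. Then $S\rsa S^{pq}$ for any two cells $p,q\in H$ of the same color.
\end{lemma}

\begin{proof}
Suppose first that $\{p,q\}$ is a diagonal of a window $U$. We may assume that it holds exactly one node, as otherwise $S^{pq}=S$. By reflecting in a horizontal line and renaming the two cells if necessary, we may also assume that $p=(x,y)$ and $q=(x+1,y+1)$. The window $V=W(x+1,y-1)$ meets $U$ only in the cell $c=(x+1,y)$; see Figure~\ref{fig:lemmas}(b). No window on the route from $W$ to $V$ contains $p$ or $q$: the vertical part lies outside $H$, and the horizontal part lies to the right of $p$ and below $q$. Proceed as follows.
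\begin{enumerate}
\item Make $V$ active by Lemma~\ref{lem:route}. If the diagonal of $U$ through $c$ then holds zero or two nodes, change the occupancy of $c$ by one rotation in $V$. Now $U$ is active.
\item Exchange the contents of $p$ and $q$ by one rotation in $U$.
\item Undo the rotations of step 1, in reverse order.
\end{enumerate}
Step 3 is legal because step 2 changed no cell of any window used in step 1. It restores every cell other than $p$ and $q$, so the result is $S^{pq}$. In particular, $W$ is active again.

In general, $p$ and $q$ have the same color and so are joined within $H$ by a path of diagonal steps, through distinct cells $p=p_0,p_1,\ldots,p_k=q$. Apply the first case to the pairs
\[
p_0p_1,\ \ p_1p_2,\ \ \ldots,\ \ p_{k-1}p_k
\qquad\text{and then}\qquad
p_{k-2}p_{k-1},\ \ \ldots,\ \ p_0p_1 .
\]
The net effect is to exchange the contents of $p_0$ and $p_k$.
\end{proof}

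It remains to give the two shapes a common active window and to correct their differences.

\begin{theorem}
\label{the:characterization}
Let $A$ and $B$ be distinct shapes, not necessarily connected. Then $A\rsa B$ iff $A$ and $B$ are color-consistent and neither is blocked.
\end{theorem}

\begin{proof}
If $A\rsa B$, then the shapes are color-consistent, the first rotation of the transformation is available in $A$, and the reverse of the last one is available in $B$.

Conversely, pick an active window of $A$ and an active window of $B$. Choose a window $W$ so far to the right that these two windows and both shapes lie in the half-plane $H$ to the left of $W$. The routes from the two windows to $W$ stay within $H\cup W$. Hence, by Lemma~\ref{lem:route}, $A\rsa A'$ and $B\rsa B'$ for shapes $A',B'\subseteq H\cup W$ in both of which $W$ is active. After at most two further rotations in $W$, we may assume that $A'$ and $B'$ agree on $W$.

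The shapes $A'$ and $B'$ are color-consistent and differ only within $H$. So, if $A'\neq B'$, there are cells $p\in A'\setminus B'$ and $q\in B'\setminus A'$ of the same color, both in $H$. By Lemma~\ref{lem:exchange}, we can empty $p$ and fill $q$ in $A'$ with no other change. Each such exchange decreases $|A'\setminus B'|$ by one, so repeating it leads to $B'$. Thus $A\rsa B'$, and $B'\rsa B$ by reversibility.
\end{proof}

The seed theorem of \cite{MSS}, which is an intermediate step there, is now a special case.

\begin{corollary}
Let $A$ and $B$ be color-consistent shapes, and add to each of them a seed of two neighboring nodes below its lowest row. Then the resulting shapes transform to each other.
\end{corollary}

\begin{proof}
Each seed has one node of each color. It lies in a window that is entirely below the original shape, and this window is active. Theorem~\ref{the:characterization} applies.
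\end{proof}

\begin{theorem}
\label{the:p}
\Rot{} is in $\mathbf{P}$. Both versions can be decided with $O(n\log n)$ operations on coordinates, and with $O(n)$ operations if the shapes are connected.
\end{theorem}

\begin{proof}
By Theorem~\ref{the:characterization}, we should accept iff $A=B$, or the shapes are color-consistent and each has an active window. Equality is tested by sorting and color-consistency by counting. Every node lies in four windows, so the active windows of a shape are found by sorting its $4n$ window--node pairs by window.

Translating or rotating a whole shape does not affect whether it is blocked. It either keeps or swaps the two colors, and a unit translation swaps them. For the second version we therefore compare the color counts as unordered pairs. We also test equality against each of the four rotated copies of $B$, after translating every shape so that its least row and least column are $0$.

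A connected shape spans at most $n$ rows and $n$ columns, so in that case all sorting can be done in linear time by radix sort.
\end{proof}

\begin{remark}
\label{rem:walls}
Theorem~\ref{the:characterization} remains true if only the cells and windows within the quadrant $x,y\geq 0$ exist. Take $W$ in the bottom two rows. Routes stay in the quadrant, and the window $V$ of Lemma~\ref{lem:exchange} is missing only for the diagonals $\{(x,0),(x+1,1)\}$. The other diagonals of $H$ still connect all its cells of a given color, except for $(0,0)$. So the proof works whenever $(0,0)$ is empty in $A'$ and in $B'$. To arrange this, treat each of $A'$ and $B'$ as follows. Empty $(0,2)$ by an exchange, and then activate $W(0,0)$ and $W(0,1)$ in turn by Lemma~\ref{lem:route}. Both windows are now active and $(0,2)$ is still empty, so $(1,1)$ is occupied and $(0,0)$ is empty. Finally, activate $W(1,1)$ from $W(0,1)$ and restart the proof from this window, whose route to the new $W$ avoids column $0$.
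\end{remark}

\section{Conclusions and Further Research}
\label{sec:conclusions}

One available rotation suffices for every color-consistent transformation between unblocked shapes, because its availability can be passed from window to window regardless of the surroundings. Our proof is constructive, but it retraces a whole route for each diagonal step and makes no attempt to save rotations. It does not address the problem, raised in \cite{MSS}, of computing or approximating a shortest transformation.

The argument also relies on the freedom to disconnect the material. It would be interesting to know whether some larger pattern can play the role of the active window while keeping the shape connected, as this could shorten the proof of the universality theorem of \cite{CMS24}.

\end{document}
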